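\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\CC{\mathbb{C}}
\def\QQ{\mathbb{Q}}
\def\RR{\mathbb{R}}
\def\TT{\mathbb{T}}
\def\ZZ{\mathbb{Z}}
\def\calC{\mathcal{C}}
\def\calo{\mathcal{O}}
\def\calR{\mathcal{R}}
\def\gP{\mathfrak{P}}
\DeclareMathOperator{\CFF}{CFF}
\DeclareMathOperator{\Tr}{Tr}

\title[A short proof of $\mathfrak{P}$-adic finiteness]{A short proof of the finiteness of $\mathfrak{P}$-adic continued fractions for norm Euclidean fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{$p$-adic continued fractions, finiteness, Euclidean minimum, norm Euclidean class}
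\subjclass{11J70, 11R04, 11H50}

\begin{document}

\begin{abstract}
Capuano, Murru and Terracini proved that, if a number field $K$ has Euclidean minimum less than $1$, then for all but finitely many primes $\gP$ there is a $\gP$-adic continued fraction algorithm which terminates on every element of $K$. We give a short proof from Dirichlet's unit theorem and Kronecker's approximation theorem. It also covers ideal classes, and for principal primes it yields algorithms defined, like Browkin's, by a finite set of digits.
\end{abstract}

\maketitle

\section{Introduction}

The continued fraction of a real number $\alpha_0$ is computed by iterating
\[
a_n=\lfloor\alpha_n\rfloor,\qquad \alpha_{n+1}=\frac1{\alpha_n-a_n}
\]
for as long as $\alpha_n\neq a_n$. For rational $\alpha_0$ this is Euclid's algorithm, so it terminates. Rosen \cite{Rosen} asked for expansions which terminate on all the elements of a given number field; see \cite{MVV} for results on real quadratic fields. In $\QQ_p$, Ruban \cite{Ruban} and Browkin \cite{Browkin} replaced the integral part by a truncation of the $p$-adic expansion, and with Browkin's choice of digits the algorithm terminates on $\QQ$.

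Capuano, Murru and Terracini \cite{CMT} joined these two lines of research by defining floor functions at any prime $\gP$ of a number field $K$. The field has the $\gP$-adic \emph{Continued Fraction Finiteness} ($\CFF$) property if one of the resulting algorithms terminates on all of $K$. Their main result \cite[Theorem 5.6]{CMT} states that \emph{a norm Euclidean field with Euclidean minimum $M(K)<1$ has this property for all but finitely many $\gP$}. The proof estimates the Weil heights of the complete quotients by means of operator norms. It also quotes the equality of the Euclidean and inhomogeneous minima, due to Barnes and Swinnerton-Dyer \cite{BSD} and van der Linden \cite{vdL} in unit rank one, and deduced in higher rank by Cerri \cite{Cerri} from Berend's rigidity theory for toral endomorphisms \cite{Berend}. The height method is also used in \cite{CCMT}, which treats all number fields by allowing further denominators.
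\medskip

In this paper we prove the same theorem using neither heights nor any of these quoted results. In the first part, we show that finiteness can be read off the remainders of the algorithm: the $n$-th remainder lies in $\gP^n$, so it vanishes once its norm is less than $N(\gP)^n$ (Proposition \ref{prop:criterion}). This is Browkin's argument for $\QQ$ (see also \cite[Proposition 4.3]{CMT}), which works in any number field. The floor function is then obtained from a single open set (Proposition \ref{prop:digits}); here we keep from \cite{CMT} the idea of combining compactness with a generator whose conjugates have comparable size. For a reader who grants the equality of the two minima, as is done in \cite{CMT}, these two propositions are the whole proof.

That equality is, however, the deepest ingredient of the original argument, so we prove it directly in Section \ref{sec:minimum}. For unit rank at least two, the closest earlier treatment is McGown's \cite{McGown}, which follows Furstenberg \cite{Furstenberg}, Berend and Cerri. From these works we take the use of difference sets, the passage to a single archimedean place and the reduction to a subfield. In place of minimal sets, ergodicity and Hausdorff limits of subgroups, we use arithmetic progressions and a chain of intersections modelled on Boshernitzan's proof \cite{Bosh} of Furstenberg's theorem.

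In the last part of the paper, which is not needed for the main theorem, we record two refinements. The first gives the theorem for ideal classes under the hypothesis asked for in \cite[Remark 7.5]{CMT}. The second shows that, in the main theorem, the floor function may be a truncation of $\pi$-adic expansions.
\medskip

Two problems raised in \cite{CMT} are left untouched. Our compactness arguments give no explicit construction of the floor functions, and we do not decide whether the $\CFF$ property holds whenever $\gP$ generates the class group.

\section{Notations and prerequisites}

Throughout, $K$ is a number field of degree $d$, with ring of integers $\calo_K$ and unit group $U$ of rank $r$. The letter $v$ denotes an archimedean place, and $\sigma$ runs over the $d$ embeddings of $K$ in $\CC$. We embed $K$ diagonally in
\[
V=K\otimes_\QQ\RR=\bigoplus_v K_v,
\]
and write $x_v$ for the coordinates of $x\in V$. Each $\sigma$ extends to $V$, and we put
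\[
\|x\|=\max_\sigma|x^\sigma|,\qquad N(x)=\prod_\sigma|x^\sigma|.
\]
The norm of a non-zero fractional ideal $I$ is written $N(I)$.

By Dirichlet's unit theorem, the vectors $(\log|u_v|)_v$ with $u\in U$ form a lattice of full rank in the hyperplane $\mathcal H$ of equation $\sum_v[K_v:\RR]\,t_v=0$. We need two standard consequences.

\begin{lemma}\label{lem:units}
\begin{itemize}
\item[a)] There is $c\geq1$ such that, for every $\beta\in K^\times$, some $u\in U$ satisfies $c^{-1}N(\beta)^{1/d}\leq|(u\beta)^\sigma|\leq cN(\beta)^{1/d}$ for all $\sigma$.
\item[b)] If $r\geq1$, then for every $v$ there is $\eta\in U$ with $|\eta_v|>1$ and $|\eta_{v'}|<1$ for all $v'\neq v$.
\end{itemize}
\end{lemma}

\begin{proof}
The points of $\mathcal H$ lie within a bounded distance of the lattice. For a), apply this to $(\frac1d\log N(\beta)-\log|\beta_v|)_v$. For b), apply it to a large multiple of a point which is positive at $v$ and negative elsewhere.
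\end{proof}

We also use Kronecker's theorem: \emph{a point of a torus generates a dense subgroup if it lies in the kernel of no non-trivial character}.

\section{$\mathfrak{P}$-adic continued fractions}

\subsection{Floor functions and types}
Let $\gP$ be a non-zero prime ideal of $\calo_K$, let $K_\gP$ be the completion and $\calo_\gP$ its valuation ring. Let $R=\bigcup_{k\geq0}\gP^{-k}$ be the ring of elements of $K$ which are integral outside $\gP$. The definitions below are those of \cite{CMT}.

\begin{definition}
A \emph{$\gP$-adic floor function} is a map $s:K_\gP\to R$ which is constant on the cosets of $\gP\calo_\gP$ and satisfies $s(0)=0$ and $\alpha-s(\alpha)\in\gP\calo_\gP$ for all $\alpha$. The triple $\tau=(K,\gP,s)$ is called a \emph{type}.
\end{definition}

Since $R$ is dense in $K_\gP$ and $R\cap\gP\calo_\gP=\gP$, a floor function is the same thing as a set of representatives, containing $0$, of the additive group $R/\gP$. The \emph{expansion of type $\tau$} of $\alpha$ is given by
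\[
\alpha_0=\alpha,\qquad a_n=s(\alpha_n),\qquad \alpha_{n+1}=\frac1{\alpha_n-a_n},
\]
and it stops when $\alpha_n=a_n$.

\begin{definition}
A type has the \emph{$\CFF$ property} if the expansion of every $\alpha\in K$ stops. The field $K$ has the \emph{$\gP$-adic $\CFF$ property} if some type $(K,\gP,s)$ has the $\CFF$ property.
\end{definition}

\subsection{A criterion for finiteness}

\begin{proposition}\label{prop:criterion}
Let $\tau=(K,\gP,s)$ be a type, and suppose that every value $a$ of $s$ satisfies
\begin{equation}\label{eq:small}
\prod_\sigma(1+|a^\sigma|)\leq\rho N(\gP)
\end{equation}
for a fixed $\rho<1$. Then $\tau$ has the $\CFF$ property.
\end{proposition}

\begin{proof}
Suppose that $\alpha=y_{-1}/y_0$, with $y_{-1},y_0\in\calo_K$, has an infinite expansion. For $n\geq0$ put $y_{n+1}=(\alpha_n-a_n)y_n\neq0$. Then $\alpha_n=y_{n-1}/y_n$, so
\[
y_{n+1}=y_{n-1}-a_ny_n.
\]
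By this recurrence $y_n\in R$, and by definition the $\gP$-adic valuation of $y_n$ increases at each step. Hence $y_n\in\gP^n$. The recurrence also shows that $\max\{|y_{n-1}^\sigma|,|y_n^\sigma|\}$ is multiplied by at most $1+|a_n^\sigma|$ in passing from $n$ to $n+1$. Therefore
\[
N(\gP)^n\leq N(y_n)\leq \rho^nN(\gP)^n\prod_\sigma\max\{|y_{-1}^\sigma|,|y_0^\sigma|\},
\]
which is false for large $n$.
\end{proof}

\section{The Euclidean minimum}\label{sec:minimum}

Fix an ideal class $\calC$ and an ideal $I\in\calC$.

\begin{definition}
The \emph{Euclidean minimum} of $\calC$ is
\[
M_\calC=\sup_{\beta\in K}\ \inf_{\gamma\in I}\frac{N(\beta-\gamma)}{N(I)}.
\]
It does not depend on $I$. For the principal class it is denoted by $M(K)$.
\end{definition}

The aim of this section is Theorem \ref{teo:cover}, which says that the supremum does not increase when $\beta$ is allowed to range over $V$.

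The group $U$ acts on the torus $\TT=V/I$, which carries the distance induced by $\|\cdot\|$. We use the same symbol for a vector and for its class in $\TT$. The torsion points form the countable dense subgroup $K/I$. Each of them has a finite orbit, since there are only finitely many points of a given order. Conversely, a point $x$ fixed by a unit $u\neq1$ is torsion, since $x\in(u-1)^{-1}I$. We call a subset of $\TT$ \emph{stable} if it is non-empty, closed and invariant under a subgroup of finite index of $U$.

\subsection{Stable sets in unit rank at least two}

\begin{lemma}\label{lem:difference}
Assume that $r\geq2$ and that
\begin{equation}\tag{$*$}\label{eq:star}
\text{no proper subfield of $K$ contains a subgroup of finite index of $U$.}
\end{equation}
Then $X-X=\TT$ for every infinite stable set $X$.
\end{lemma}

\begin{proof}
The set $D=X-X$ is closed and invariant under some $G$ of finite index in $U$. As $X$ is infinite, $D$ contains non-zero vectors $z_k\to0$, and we may assume that they all have a non-zero coordinate at the same place $v$. Take $\eta$ as in Lemma \ref{lem:units} b); replacing it by a power, assume $\eta\in G$. Let $A$ be the compact set $\{t\in K_v: 1\leq|t|\leq|\eta_v|\}$. For large $k$, a positive power of $\eta$ moves the $v$-coordinate of $z_k$ into $A$ and shrinks the other coordinates. In the limit we find a non-zero vector $z\in K_v$ lying in $D$. Thus $\Gamma z\subseteq D$, where $\Gamma\cong G$ is the image of $G$ in $K_v^\times$.

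Consider
\[
L=\{w\in K_v:\ y+\ZZ w\subseteq D\text{ for some }y\in\TT\}.
\]
We first show that $L\neq\{0\}$. Since $r\geq2$, the group $\Gamma/\eta_v^\ZZ$ is infinite, so $\Gamma\cap A$ is infinite. Taking quotients of nearby elements, we get $g_k\in\Gamma\setminus\{1\}$ with $g_k\to1$. Choose $h_k\in\eta_v^\ZZ$ with $w_k=h_k(g_k-1)z\in A$. Along a subsequence, $w_k\to w\in A$ and $h_kz\to y$ in $\TT$. For each $j\in\ZZ$,
\[
D\ni h_kg_k^jz=h_kz+\frac{g_k^j-1}{g_k-1}\,w_k\longrightarrow y+jw,
\]
so $w\in L$.

Next we show that $L=K_v$. The set $L$ is closed, because $\TT$ is compact, and it is preserved by multiplication by $ng$ for $n\in\ZZ$, $g\in\Gamma$. It suffices to see that these numbers are dense in $K_v$. If $K_v=\RR$, the numbers $n\eta_v^{-l}$ are dense. If $K_v=\CC$, then $\Gamma\cap\RR$ has infinite index in the finitely generated group $\Gamma$, by \eqref{eq:star}. So some $g\in\Gamma$ has argument incommensurable with $\pi$, and we may take $|g|\leq1$. For fixed $l$, the numbers $g^j\eta_v^{-l}$ with $j\geq0$ have dense arguments and modulus at most $|\eta_v|^{-l}$. As $l$ is arbitrary, their integer multiples are dense.

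Finally, the non-trivial characters of $\TT$ have the form $x\mapsto e^{2\pi i\Tr(\gamma x)}$ with $\gamma\in K^\times$. Since $\gamma_v\neq0$, each of these countably many characters has a kernel meeting $K_v$ in a null set. By Kronecker's theorem, $\ZZ w$ is dense in $\TT$ for some $w\in K_v=L$. Hence $D=\TT$.
\end{proof}

\begin{lemma}\label{lem:torsion}
If $r\geq2$, every stable set $E$ contains a torsion point.
\end{lemma}

\begin{proof}
Assume \eqref{eq:star} first, and suppose that $E$ has no torsion point. Then $E$ has no finite orbit, so every stable $X\subseteq E$ is infinite and satisfies $X-X=\TT$. For every torsion point $\xi$, the set $X\cap(X-\xi)$ is therefore non-empty, and it is stable because the stabilizer of $\xi$ has finite index. By induction, any finitely many of the sets $E-\xi$ have a common point, and by compactness all of them do. So $E$ contains a translate of the dense group $K/I$. This gives $E=\TT$, a contradiction.

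If \eqref{eq:star} fails, we use induction on $d$. Let $F$ be a proper subfield whose unit group has rank $r$, let $e_1,\ldots,e_m\in I$ be a basis of $K$ over $F$, and put $\TT_F=(F\otimes\RR)/\calo_F$. The homomorphism
\[
\TT_F^m\longrightarrow\TT,\qquad (x_i)\longmapsto\textstyle\sum x_ie_i,
\]
is onto and commutes with $\calo_F^\times$. So the preimage of $E$ is non-empty, closed and invariant under a subgroup of finite index of $\calo_F^\times$. By induction, its first projection contains a torsion point, and the fibre over that point has the same three properties. Repeating this for the other coordinates, we find a torsion point in the preimage of $E$, hence in $E$.
\end{proof}

\subsection{From torsion points to the whole torus}
The rank $r$ is now arbitrary.

\begin{lemma}\label{lem:orbit}
Let $E\subseteq\TT$ be non-empty, closed and $U$-invariant, and let $\epsilon>0$. There is a torsion point $\xi$ such that every point of $U\xi$ is at distance less than $\epsilon$ from $E$.
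\end{lemma}

\begin{proof}
For $r\geq2$ use Lemma \ref{lem:torsion}. Roots of unity act by isometries, so for $r=0$ any torsion point close to $E$ will do.

For $r=1$ we use the usual closing argument for hyperbolic maps. Let $\eta$ be a fundamental unit; then $\kappa=\min_v\bigl||\eta_v|-1\bigr|>0$. By the pigeonhole principle applied to an $\eta$-orbit in $E$, there are $x\in E$, $k\geq1$ and $z\in V$ with $(\eta^k-1)x=z$ in $\TT$ and $\|z\|<\kappa\epsilon$. The point $\xi=x-z/(\eta^k-1)$, where the quotient is taken in $V$, is fixed by $\eta^k$. So it is torsion, and up to roots of unity its orbit consists of the $\eta^j\xi$ with $0\leq j<k$. For these $j$,
\[
|\eta_v^k-1|\geq\bigl||\eta_v|^k-1\bigr|\geq\kappa\,(1+|\eta_v|+\cdots+|\eta_v|^{k-1})\geq\kappa|\eta_v|^j,
\]
so $\eta^j\xi$ is within $\|z\|/\kappa<\epsilon$ of $\eta^jx\in E$.
\end{proof}

\begin{theorem}[cf.\ \cite{BSD,vdL,Cerri,McGown}]\label{teo:cover}
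If $\rho>M_\calC$, the open set $\{y\in V: N(y)<\rho N(I)\}$ maps onto $\TT$.
\end{theorem}

\begin{proof}
The complement $E$ of its image is closed and $U$-invariant. Fix $\mu$ with $M_\calC N(I)<\mu<\rho N(I)$. Every torsion point is the class of some $\beta\in K$ with $N(\beta)\leq\mu$. By Lemma \ref{lem:units} a), its orbit meets the image $B$ of the compact set
\[
\{y\in V:\ N(y)\leq\mu,\ \|y\|\leq c\mu^{1/d}\}.
\]
Now $B$ and $E$ are disjoint. If $E$ were non-empty, their distance would be some $\epsilon>0$, contradicting Lemma \ref{lem:orbit}.
\end{proof}

\section{The $\CFF$ property for norm Euclidean fields}

\begin{proposition}\label{prop:digits}
Let $\rho>M_\calC$. For all but finitely many primes $\gP\in\calC$, there is a $\gP$-adic floor function whose values satisfy \eqref{eq:small}.
\end{proposition}

\begin{proof}
As $\delta$ decreases to $0$, the open sets
\[
W_\delta=\Bigl\{y\in V:\ \prod_\sigma(\delta+|y^\sigma|)<\rho N(I)\Bigr\}
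\]
increase to the set in Theorem \ref{teo:cover}. Since $\TT$ is compact, we can fix $\delta>0$ with $V=W_\delta+I$. Being non-empty, $W_\delta$ contains $0$.

Write $\gP=\pi I$ with $\pi\in K^\times$. If $N(\gP)$ is large enough, Lemma \ref{lem:units} a) allows us to choose $\pi$ with $|\pi^\sigma|\geq1/\delta$ for all $\sigma$. As $V=\pi W_\delta+\gP$, every class of $R/\gP$ has a representative $a=\pi y$ with $y\in W_\delta$, and for the zero class we take $a=0$. These representatives define a floor function, and
\[
\prod_\sigma(1+|a^\sigma|)\leq\prod_\sigma|\pi^\sigma|(\delta+|y^\sigma|)<\rho N(\pi)N(I)=\rho N(\gP).\qedhere
\]
\end{proof}

\begin{theorem}[{\cite[Theorem 5.6]{CMT}}]\label{teo:main}
A norm Euclidean number field $K$ with $M(K)<1$ has the $\gP$-adic $\CFF$ property for all but finitely many primes $\gP$ of $\calo_K$.
\end{theorem}

\begin{proof}
Every ideal of $\calo_K$ is principal. Choose $\rho$ with $M(K)<\rho<1$, and apply Proposition \ref{prop:digits} to the principal class, followed by Proposition \ref{prop:criterion}.
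\end{proof}

\section{Euclidean ideal classes and special types}

Propositions \ref{prop:criterion} and \ref{prop:digits} hold for every class, so they also give the following result on norm Euclidean classes in the sense of Lenstra \cite{Lenstra}. In \cite[Theorem 7.4]{CMT} it is proved under the corresponding hypothesis on the inhomogeneous minimum.

\begin{theorem}
Let $\calC$ be an ideal class of a number field $K$ with $M_\calC<1$. Then $K$ has the $\gP$-adic $\CFF$ property for all but finitely many primes $\gP\in\calC$.\qed
\end{theorem}

A type is called \emph{special} in \cite{CMT} if its floor function is the truncation
\[
\sum_{j\geq-n}c_j\pi^j\longmapsto\sum_{j=-n}^0c_j\pi^j\qquad(c_j\in\calR),
\]
where $\pi$ generates $\gP$ and $\calR\ni0$ is a set of representatives of $\calo_K/\gP$. Special types with the $\CFF$ property are constructed in \cite[Proposition 6.1]{CMT} for the norm Euclidean imaginary quadratic fields. They exist in general.

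\begin{proposition}
If $M(K)<1$, then for all but finitely many $\gP$ there is a special type $(K,\gP,s)$ with the $\CFF$ property.
\end{proposition}

\begin{proof}
In the proof of Proposition \ref{prop:digits} take $I=\calo_K$ and $M(K)<\rho<1$. Then $\|y\|\leq b:=\delta^{1-d}$ on $W_\delta$. For $N(\gP)$ large, choose the generator $\pi$ with $|\pi^\sigma|\geq\max\{2,(1+2b)/\delta\}$ for all $\sigma$, and choose $\calR$ inside $\pi W_\delta$. If $a=\sum_{j=-n}^0c_j\pi^j$ and $c_0=\pi y$, then
\[
1+|a^\sigma|\leq1+|c_0^\sigma|+b\sum_{j\geq0}|\pi^\sigma|^{-j}\leq1+2b+|c_0^\sigma|\leq|\pi^\sigma|(\delta+|y^\sigma|).
\]
Taking the product over $\sigma$ gives \eqref{eq:small}, and Proposition \ref{prop:criterion} applies.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BSD} E.~S. Barnes and H.~P.~F. Swinnerton-Dyer. The inhomogeneous minima of binary quadratic forms (II). \emph{Acta Math.}, 88:279--316, 1952.

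\bibitem{Berend} D.~Berend. Multi-invariant sets on tori. \emph{Trans. Amer. Math. Soc.}, 280:509--532, 1983.

\bibitem{Bosh} M.~D. Boshernitzan. Elementary proof of Furstenberg's Diophantine result. \emph{Proc. Amer. Math. Soc.}, 122:67--70, 1994.

\bibitem{Browkin} J.~Browkin. Continued fractions in local fields, I. \emph{Demonstratio Math.}, 11:67--82, 1978.

\bibitem{CCMT} L.~Capuano, S.~Checcoli, M.~Mula, and L.~Terracini. On $\mathfrak P$-adic continued fractions with extraneous denominators: some explicit finiteness results. arXiv:2311.14034.

\bibitem{CMT} L.~Capuano, N.~Murru, and L.~Terracini. On the finiteness of $\mathfrak P$-adic continued fractions for number fields. \emph{Bull. Soc. Math. France}, 150, 2022. arXiv:2105.12570.

\bibitem{Cerri} J.-P. Cerri. Inhomogeneous and Euclidean spectra of number fields with unit rank strictly greater than 1. \emph{J. Reine Angew. Math.}, 592:49--62, 2006.

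\bibitem{Furstenberg} H.~Furstenberg. Disjointness in ergodic theory, minimal sets, and a problem in Diophantine approximation. \emph{Math. Systems Theory}, 1:1--49, 1967.

\bibitem{Lenstra} H.~W. Lenstra, Jr. Euclidean ideal classes. \emph{Ast\'erisque}, 61:121--131, 1979.

\bibitem{vdL} F.~J. van der Linden. \emph{Euclidean rings with two infinite primes}. CWI Tract 15, Amsterdam, 1985.

\bibitem{MVV} Z.~Mas\'akov\'a, T.~V\'avra, and F.~Veneziano. Finiteness and periodicity of continued fractions over quadratic number fields. arXiv:1911.07670.

\bibitem{McGown} K.~J. McGown. On the $S$-Euclidean minimum of an ideal class. \emph{Acta Arith.}, 171:125--144, 2015.

\bibitem{Rosen} D.~Rosen. Continued fractions in algebraic number fields. \emph{Amer. Math. Monthly}, 84:37--39, 1977.

\bibitem{Ruban} A.~A. Ruban. Certain metric properties of the $p$-adic numbers. \emph{Sibirsk. Mat. Zh.}, 11:222--227, 1970.

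\end{thebibliography}

\end{document}
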